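\documentclass[12pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\textup{W}}
\newcommand{\N}{\textup{N}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the Feng--Wang--Xiang $m$-ovoids of\\ Symplectic Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Feng,
Wang and Xiang on the existence of $m$-ovoids in the symplectic polar space
$\W(2r-1,p^e)$. We count the points in each maximal directly, and a change of
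variable shows that the error terms cancel in pairs. Neither strongly regular
graphs nor the values of Gauss periods are needed.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $e\ge 1$ and $r\ge 2$, and let $f$ be a non-degenerate
alternating form on a vector space $V$ of dimension $2r$ over $\F_{p^e}$. The
subspaces of $V$ on which $f$ vanishes make up the symplectic polar space
$\W(2r-1,p^e)$, which up to isomorphism does not depend on $f$. Its
\emph{points} are all the $1$-dimensional subspaces $\la x\ra$ of $V$. Its
\emph{maximals} are the subspaces $U$ with $U=U^\perp$, and each of them has
dimension $r$.

A point set having exactly $m$ points in each maximal is called an
\emph{$m$-ovoid}. The notion is due to Thas \cite{Thas} in rank two and to
Shult and Thas \cite{ST} in general. Such sets give strongly regular graphs and
two-weight codes, cf.\ \cite{BKLP}, and the basic question about them is which
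values of $m$ occur.

We recall some of what is known. In $\W(3,p^e)$, every $m\le p^e+1$ occurs when
$p=2$ \cite{CCEM}, and every even $m\le p^e+1$ occurs when $p$ is odd
\cite{BLP}. Zou \cite{Zou} recently excluded odd $m$ when $p^e\equiv3\pmod 4$.
In higher rank, there are lower bounds on $m$ \cite{BKLP,DMS}, constructions by
field reduction \cite{Kelly}, and constructions in even characteristic
\cite{CeP,CoP}. For odd $p$, Feng, Wang and Xiang found families that include
examples not obtainable by field reduction from a symplectic space of lower
rank. Their main theorem reads as follows.

\begin{thm}[{\cite[Theorem 3.5]{FWX}}]\label{thm_FWX}
Let $p$ be an odd prime, and let $e,r,\ell,t$ be positive integers with
$er=\ell t$, $r$ odd and $t$ even. Suppose that
\[
d_0=\gcd\left(\frac{p^\ell+1}{2},\ \frac{p^{er}-1}{p^e-1}\right)>1 .
\]
Then $\W(2r-1,p^e)$ has a $\frac{b(p^{er}-1)}{d_0(p^e-1)}$-ovoid for every
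integer $b$ with $1\le b\le d_0-1$.
\end{thm}

The proof in \cite{FWX}, which is the only one we know of, has three parts. It
starts from the strongly regular Cayley graphs of Brouwer, Wilson and Xiang
\cite{BWX}, together with the eigenvalue attached to each character; this rests
on the evaluation of Gauss periods in uniform cyclotomy, cf.\ \cite{BMW}. It
then determines which of the connection sets are self-dual. Finally, it passes
from self-dual partial difference sets to $m$-ovoids through the
characterization of $m$-ovoids by hyperplane intersections in \cite{BKLP}.

In this paper, we prove Theorem~\ref{thm_FWX} from the definition of an
$m$-ovoid, without any of these three parts. We take $V$ to be the quadratic
extension of $F=\F_{p^{er}}$, and sort the vectors of a maximal by the coset of
a subgroup of $F^*$ in which their norm lies. The deviation of each count from
the average is a sum over $z\in F^*$ of a product of two character sums. We
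evaluate neither of them. For a suitable constant $c$, the substitution
$z\mapsto c/z$ changes the sign of the first, and turns the second into the
corresponding sum for another coset. So the cosets fall into pairs with opposite
deviations, and each pair gives an $m$-ovoid.

The alternating form, the point sets and the pairing of the cosets are those of
\cite{FWX}; our contribution is the verification. Pulling back cyclotomic
classes by a quadratic form and completing the square is a technique used by
Feng, Wen, Xiang and Yin \cite{FWXY}, who combine it with the values of the
Gauss periods to construct partial difference sets. Lemma~\ref{lem_theta} is a
finite analogue of the transformation law of the theta function; see
\cite{Turaev} for reciprocity formulas of this kind.

The paper is arranged as follows. Section 2 collects the facts on finite fields
that we use. Section 3 contains the proof, followed by an example and a remark
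on even characteristic. Section 4 has some closing comments.

\section{Preliminaries}

Let $p$ be an odd prime, put $n=p^{er}$, and consider the fields
\[
K=\F_{p^e}\ \subset\ F=\F_n\ \subset\ V=\F_{n^2}.
\]
For $x\in V$ we write $\bar x=x^n$ and $\N(x)=x\bar x\in F$. Let
$\psi(a)=\exp\bigl(2\pi\sqrt{-1}\,\tr_{F/\F_p}(a)/p\bigr)$ be the canonical
additive character of $F$. For $C\subseteq F^*$ we write
$\psi(C)=\sum_{a\in C}\psi(a)$ and $C^{-1}=\{a^{-1}: a\in C\}$.

Recall that a nontrivial character of a finite abelian group has sum zero over
the group. In particular, $\psi(F^*)=-1$. The norm $\N(x)=x^{n+1}$ vanishes only
at $0$ and takes each value in $F^*$ exactly $n+1$ times, so
\begin{equation}\label{eq_norm}
\sum_{x\in V}\psi(z\N(x))=1+(n+1)\psi(F^*)=-n\qquad\text{for all } z\in F^*.
\end{equation}
The only fact about cyclotomy that we need is the following classical
observation.

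\begin{lemma}\label{lem_frob}
Let $H$ be a subgroup of $F^*$ whose index divides $p^\ell+1$ for some
$\ell\ge1$. Then $\psi(C^{-1})=\psi(C)$ for every coset $C$ of $H$.
\end{lemma}

\begin{proof}
The automorphism $a\mapsto a^{p^\ell}$ of $F$ leaves the trace to $\F_p$, and
hence $\psi$, unchanged. It maps $aH$ onto $a^{p^\ell}H$, which equals $a^{-1}H$
because $a^{p^\ell+1}\in H$.
\end{proof}

\section{Construction of $m$-ovoids in $\W(2r-1,p^e)$ via the norm}

Fix a primitive element $\gamma$ of $V$, and put $\delta=\gamma^{(n+1)/2}$ and
$c=\delta^2=\N(\gamma)$. Then $\bar\delta=-\delta$, and $c$ generates $F^*$. For
$x,y\in V$ define
\[
B(x,y)=\tr_{V/F}(\delta x\bar y)=\delta(x\bar y-\bar xy),\qquad
f(x,y)=\tr_{F/K}(B(x,y)).
\]
The $K$-bilinear form $f$ is alternating because $B(x,x)=0$, and it is
non-degenerate because $f(x,y)=\tr_{V/K}(\delta x\bar y)$. Thus $(V,f)$ is a
model of $\W(2r-1,p^e)$.

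Let $U$ be any maximal, so that $|U|=n$. For $x\in V$, the $K$-linear map
$U\to K$, $u\mapsto f(x,u)$, is zero if $x\in U^\perp=U$ and is onto otherwise.
By the transitivity of the trace, the character $u\mapsto\psi(B(x,u))$ of $U$ is
therefore trivial exactly when $x\in U$. Hence
\begin{equation}\label{eq_orth}
\sum_{u\in U}\psi(B(x,u))=
\begin{cases}
n, &\text{if } x\in U,\\
0, &\text{otherwise.}
\end{cases}
\end{equation}
For $z\in F$ and $C\subseteq F^*$, put
\[
\theta(z)=\sum_{u\in U}\psi(z\N(u)),\qquad
\nu(C)=|\{u\in U:\ \N(u)\in C\}| .
\]

\begin{lemma}\label{lem_theta}
We have $\theta(c/z)=-\theta(z)$ for all $z\in F^*$.
\end{lemma}

\begin{proof}
Expanding $\N(x-\delta u/z)=(x-\delta u/z)(\bar x+\delta\bar u/z)$ gives
\[
z\N(x)+B(x,u)=z\N(x-\delta u/z)+(c/z)\N(u).
\]
Apply $\psi$, and sum over all $x\in V$ and $u\in U$. On the left we sum over
$u$ first and get $n\theta(z)$, by \eqref{eq_orth}. On the right we sum over $x$
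first and get $-n\theta(c/z)$, by \eqref{eq_norm}.
\end{proof}

\begin{lemma}\label{lem_pair}
Let $H$ be as in Lemma~\ref{lem_frob}, let $C$ be a coset of $H$, and put
$C'=(cC)^{-1}$. Then $\nu(C)+\nu(C')=2|H|$.
\end{lemma}

\begin{proof}
By the orthogonality of characters,
$n\,\nu(C)=\sum_{z\in F}\sum_{u\in U}\sum_{a\in C}\psi\bigl(z(\N(u)-a)\bigr)$.
The terms with $z=0$ contribute $n|H|$, so
\begin{equation}\label{eq_dev}
n\bigl(\nu(C)-|H|\bigr)=\sum_{z\in F^*}\theta(z)\,\psi(-zC).
\end{equation}
Write the same formula for $C'$ and replace $z$ by $c/z$. Since
$-(c/z)C'=(-zC)^{-1}$, we obtain
\begin{equation}\label{eq_dev2}
n\bigl(\nu(C')-|H|\bigr)=\sum_{z\in F^*}\theta(c/z)\,\psi\bigl((-zC)^{-1}\bigr).
\end{equation}
By Lemma~\ref{lem_theta}, and Lemma~\ref{lem_frob} for the coset $-zC$, each
summand in \eqref{eq_dev2} is the negative of the corresponding summand in
\eqref{eq_dev}. Adding the two equations proves the lemma.
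\end{proof}

\begin{thm}\label{thm_main}
Let $p$ be an odd prime, let $\ell\ge1$, and let $d$ be a positive common
divisor of $\frac{p^\ell+1}{2}$ and $\frac{p^{er}-1}{p^e-1}$. Put
$m=\frac{p^{er}-1}{d(p^e-1)}$. Then the points of $\W(2r-1,p^e)$ can be
partitioned into $d$ sets, each of which is an $m$-ovoid.
\end{thm}

\begin{proof}
As $p^e-1$ is even, $2d$ divides $n-1$. So $H=\la c^{2d}\ra$ has index $2d$ in
$F^*$, and this index divides $p^\ell+1$. Since $K^*=\la c^{dm}\ra$, we have
$\N(\lambda)=\lambda^2\in H$ for all $\lambda\in K^*$. Hence the coset $\N(x)H$
depends only on the point $\la x\ra$. The cosets of $H$ are the $c^jH$ with
$-d\le j\le d-1$, so the sets
\[
\cM_i=\{\la x\ra:\ \N(x)\in c^iH\cup c^{-1-i}H\},\qquad 0\le i\le d-1,
\]
partition the points. By Lemma~\ref{lem_pair} with $C=c^iH$, every maximal
contains exactly $2|H|=(n-1)/d$ vectors with norm in $c^iH\cup c^{-1-i}H$. Each
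point has $p^e-1$ nonzero vectors, so every maximal contains exactly $m$ points
of $\cM_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_FWX}]
Apply Theorem~\ref{thm_main} with $d=d_0$, and take the union of $b$ of the
parts.
\end{proof}

Since $\N(\gamma^j)=c^j$, the set $\cM_i$ consists of the points
$\la\gamma^j\ra$ with $j\equiv i$ or $j\equiv-1-i\pmod{2d}$. For $d=d_0$ these
are the sets constructed in \cite{FWX}, so we recover the $m$-ovoids themselves
as well as their parameters. The assumption that $r$ is odd, which is made in
\cite{FWX} to avoid examples coming from field reduction, has not been used. For
instance, $r=2$, $\ell=e$ and $d=(p^e+1)/2$ give a partition of $\W(3,p^e)$ into
$2$-ovoids, as in \cite{BLP}.

\begin{example}
Let $r\ge3$ be odd and $e=2k$. Take $\ell=rk$ and $d=\frac{p^{rk}+1}{p^k+1}$.
Theorem~\ref{thm_main} partitions $\W(2r-1,p^{2k})$ into $m$-ovoids with
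$m=\frac{p^{rk}-1}{p^k-1}$. The smallest case is a partition of $\W(5,9)$ into
seven $13$-ovoids. We have $m/p^{e(r-2)}<2p^{k(3-r)}$, which for $r\ge5$ tends
to $0$ as $k\to\infty$. This is the behaviour used in
\cite[Examples 3.6--3.8]{FWX} to refute a conjectured lower bound on $m$ of
order $p^{e(r-2)}$.
\end{example}

\begin{remark}
The model and the three lemmas require only that $\delta\neq0$,
$\bar\delta=-\delta$ and $c=\delta^2$. They therefore remain valid for $p=2$,
with $\delta=c=1$. In this case let $d$ divide both $2^\ell+1$ and
$\frac{n-1}{2^e-1}$, put $m=\frac{n-1}{d(2^e-1)}$, and let $H$ have index $d$ in
$F^*$, so that $K^*\subseteq H$. As $d$ is odd, the map $C\mapsto C^{-1}$ fixes
$H$ and pairs off the other cosets. Lemma~\ref{lem_pair} now partitions
$\W(2r-1,2^e)$ into one $m$-ovoid and $(d-1)/2$ sets that are $2m$-ovoids. So
there is again a $bm$-ovoid for every $b$ with $1\le b\le d-1$.
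\end{remark}

\section{Conclusion}

We have derived the theorem of Feng, Wang and Xiang from two symmetries. The
geometry enters through $U=U^\perp$, which gives $\theta(c/z)=-\theta(z)$. The
arithmetic hypothesis $2d\mid p^\ell+1$ enters through a field automorphism,
which gives $\psi(C^{-1})=\psi(C)$. The strong regularity of the associated
Cayley graphs, which is the input in \cite{FWX}, now follows from the $m$-ovoid
property by \cite[Theorem 11]{BKLP}.

The same cancellation gives $\nu(A)=|A|$ for any $A\subseteq F^*$ such that the
function $z\mapsto\psi(-zA)$ on $F^*$ is invariant under $z\mapsto c/z$. If $A$
is also closed under multiplication by the nonzero squares of $K$, it defines a
$\frac{|A|}{p^e-1}$-ovoid. It would be interesting to know all such sets $A$.

\end{document}
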